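\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,epigraph}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Counting numerical semigroups with the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that there are asymptotically
$C((1+\sqrt5)/2)^g$ numerical semigroups of genus $g$, with Bacher's
formula for $C$ and an exponentially smaller error term. All non-generic
semigroups are controlled by one estimate, obtained from the
Cauchy--Schwarz inequality and a $3\times 3$ table\footnote{Math. class:
20M14, 05A16.}.
\end{abstract}

\section{Introduction}

\epigraph{Je n'ai fait celle-ci plus longue que parce que je n'ai pas eu
le loisir de la faire plus courte.}{\textit{Blaise Pascal}}

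A \emph{numerical semigroup} is a subset $S$ of $\mathbb N=\{0,1,2,\ldots\}$
which contains $0$, is closed under addition and omits only finitely many
elements, called \emph{gaps}. Its \emph{genus} $g$ is the number of gaps,
its \emph{multiplicity} $m$ is its least positive element and its
\emph{Frobenius number} $f$ is its largest gap (with $f=-1$ for
$S=\mathbb N$).

We write $n(g)$ for the number of numerical semigroups of genus $g$, and
$\tilde c_g$ for the number of those with $f=3m-1$. We set
$$\omega=\frac{1+\sqrt5}{2},\qquad \rho=\omega^{-1}=0.61803\ldots,$$
so that $\rho+\rho^2=1$ and $1+\rho=\rho^{-1}$.

Bras-Amor\'os \cite{Bras} conjectured that $n(g)$ grows like the Fibonacci
numbers, and Zhai \cite{Zhai} proved it. Our aim is a simple proof of the
following more precise statement, which is the main theorem of Bacher
\cite{Bacher} and was found independently by Zhu \cite{Zhu}.

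\begin{thm}\label{thmmain}
The series $\tilde C(q)=\sum_{g\geq 3}\tilde c_gq^g$ has radius of
convergence strictly larger than $\omega^{-1}$, and
$$\lim_{g\to\infty}\frac{n(g)}{\omega^g}=C
=\frac{5+\sqrt5}{10}\left(1+\tilde C(\omega^{-1})\right).$$
Moreover, $n(g)=C\omega^g+O(\lambda^g)$ for some $\lambda<\omega$.
\end{thm}

The difficulty lies in showing that semigroups with $f\geq 3m-1$ are rare.
Zhai analyses the tree of numerical semigroups and relies on a long
technical estimate for weighted sums over subsets of an interval. Bacher
encodes semigroups by compositions and deals separately with maximal parts
$3$, $4$, $5$ and at least $6$, using transfer matrices on paths and on
hexagonal tilings of cylinders. Zhu replaces these computations by a
theorem of Zhao \cite{ZhaoHom} on graph homomorphisms, which he combines
with a pigeonhole argument, a standardisation of words and a division
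into five cases. Computer-assisted bounds of a related kind appear in
Liu's recent preprint \cite{Liu} on the monotonicity of $n(g)$.

The proof below treats all semigroups with $f\geq 3m-1$ at once. It quotes
no earlier result, and its few numerical inequalities can be checked by
hand.

Several ingredients are borrowed. The description of semigroups with
$f<3m$ comes from \cite{Zhao,EF,Bacher,Zhu}. Cutting a composition at its
last maximal part is Bacher's pivot-factorisation, and the factor $1+q$
for a part $2$ which can be raised to $3$ appears in his algorithm for
$\tilde c_g$. Combining a reflection with the translation given by the
second smallest positive element of $S$ is an idea from Zhai's technical
estimate. Lemma \ref{lemCS} is a special case of Finner's inequality
\cite{Finner}. What is new is the way these are put together: we record
only the positions of the parts equal to $1$, and we bound the resulting
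sum by a product of local $\ell^2$-norms.

\begin{rem}
The simplicity has a cost in the error term. Our $\lambda$ is close to
$\omega$, whereas Zhu's longer argument allows $\lambda=1.55$.
\end{rem}

Section \ref{sectNSG} recalls the encoding by compositions.
Section \ref{sectroad} outlines the proof.
Section \ref{sectlemmas} contains two elementary lemmas.
Section \ref{sectdeep} proves the main estimate, and
Section \ref{sectproof} deduces Theorem \ref{thmmain}.

\section{Numerical semigroup-compositions}\label{sectNSG}

Let $S$ have multiplicity $m$. For $1\leq i<m$, let $x_i\geq 1$ be the
number of gaps congruent to $i$ modulo $m$. Then
$\mathbf x=x_1+\cdots+x_{m-1}$ is a composition of the genus, which we
also denote by $g(\mathbf x)$. As in \cite{Bacher}, we call $\mathbf x$ an
\emph{NSG-composition}. Its parts are also known as Kunz coordinates, and
the next result is classical, see for example \cite{Kaplan}.

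\begin{prop}\label{propKunz}
The map $S\mapsto\mathbf x$ is a bijection from numerical semigroups of
multiplicity $m$ to compositions with $m-1$ parts such that
\begin{align}\label{eqNSG}
\begin{array}{rll}
x_{i+j}&\leq x_i+x_j&\hbox{if }i+j<m,\\
x_{i+j-m}&\leq x_i+x_j+1\quad&\hbox{if }i+j>m.
\end{array}
\end{align}
If $x_p=d$ is the last maximal part, then $f=(d-1)m+p$.
\end{prop}

\begin{proof}
Since $S+m\subset S$, the gaps congruent to $i$ are
$i,i+m,\ldots,i+(x_i-1)m$. This gives the formula for $f$ and shows that
$$S=m\mathbb N\cup\bigcup_{i=1}^{m-1}(i+mx_i+m\mathbb N).$$
For an arbitrary composition, the right side is a cofinite set with least
positive element $m$ which is stable under adding $m$. It is therefore
closed under addition if and only if it contains all sums
$(i+mx_i)+(j+mx_j)$, and this is condition (\ref{eqNSG}).
\end{proof}

Thus $f=3m-1$ means that $d=3$ and $p=m-1$, and $f>3m-1$ means that
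$d\geq 4$. In both cases we call the NSG-composition \emph{deep}.

\begin{prop}\label{propmax3}
NSG-compositions with all parts at most $3$ (including the empty one)
have generating series $(1+\tilde C(q))/(1-q-q^2)$ with respect to the
genus.
\end{prop}

\begin{proof}
For parts in $\{1,2,3\}$, condition (\ref{eqNSG}) only forbids
$x_i=x_j=1$ together with $x_{i+j}=3$. Appending or deleting a final part
$1$ or $2$ does not affect this. The compositions in question are
therefore obtained, each exactly once, by taking one which is empty or
ends with $3$ and appending an arbitrary sequence of parts $1$ and $2$.
\end{proof}

\section{Road map for proving Theorem \ref{thmmain}}\label{sectroad}

Give $\mathbf x$ the \emph{weight} $\rho^{g(\mathbf x)}$. The weight of a
set of compositions is the sum of the weights of its elements. We show
that deep NSG-compositions with multiplicity $m$ and maximum $d$ have a
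total weight which is exponentially small in $dm$.

The last maximal part cuts a composition into two blocks. In each block,
parts in mirror positions have a large sum. This is not quite enough,
since the possible values of a mirror pair can have total weight as large
as $3\rho^2>1$. So we also use the first part $x_a$ equal to $1$: at
distance $a$ after any part $1$ there is a part at most $2$.

The Cauchy--Schwarz inequality turns these two constraints into a product
of local factors. All but four of them are smaller than $1$, except for
some coming from the beginning of the right block. Those are compensated
at the beginning of the left block, where no part $1$ occurs before
$x_a$.

\section{Two elementary lemmas}\label{sectlemmas}

For a function $F$ of finitely many variables, each ranging over a finite
set, let $\|F\|^2$ be the sum of $F^2$ over all values of its arguments.

\begin{lem}\label{lemCS}
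Let $F_1,\ldots,F_k$ be non-negative functions of this kind, and suppose
that every variable is an argument of exactly two of them. Then, summing
over all values of all variables,
$$\sum F_1\cdots F_k\leq\|F_1\|\cdots\|F_k\|.$$
\end{lem}

\begin{proof}
If $k\leq 1$ there are no variables and equality holds. Otherwise write
$F_1=F_1(u,v)$ and $F_2=F_2(v,w)$, where $v$ is the (possibly empty) list
of their common variables. Replace these two functions by
$H(u,w)=\sum_vF_1(u,v)F_2(v,w)$. This preserves the left side and the
hypothesis, and $\|H\|\leq\|F_1\|\,\|F_2\|$ by the Cauchy--Schwarz
inequality. We conclude by induction on $k$.
\end{proof}

We now introduce the local factors. Put $t=11/10$ and
$\kappa=t^{-1}+\rho^2t$. For an integer $e\geq 3$, put
$$r_e=\rho^{e-1},\qquad
s_e=\sum_{\substack{2\leq u,v\leq e\\ u+v\geq e}}\rho^{u+v},$$
$$G_e=s_e+tr_e,\qquad B_e=s_e+(t+t^{-1})r_e,\qquad
L_e=(s_e+\kappa r_e)^2+2\rho r_e^2.$$

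\begin{lem}\label{lemnum}
We have $B_e<2$ for all $e\geq 3$. There exists $\theta\in(0,1)$ such that
$\rho\leq\theta^6$ and
$$\max(G_e,\ G_{e+1}B_e,\ L_e)\leq\theta^{4(e+1)}
\qquad\hbox{for all }e\geq 3.$$
\end{lem}

\begin{proof}
Since $s_e\leq e^2\rho^e$, the maximum tends to $0$ exponentially fast.
For the existence of $\theta$ it is thus enough to show that the maximum
is always smaller than $1$.

Write $r=r_e$, so that $0<r\leq\rho^2<0.382$. We have
$s_e\leq(\rho^2+\cdots+\rho^e)^2=(1-r)^2$, whence
$$G_e\leq 1-r(0.9-r)<1,\qquad
B_e\leq 1+r\left(r+\tfrac1{110}\right)<1+0.4\,r<2.$$
Since $r_{e+1}=\rho r<0.24$, the first bound also gives
$G_{e+1}<1-0.66\,\rho r<1-0.4\,r$. Therefore $G_{e+1}B_e<1$.

Finally, $L_e\leq\phi(r)$ for
$\phi(y)=\left((1-y)^2+\kappa y\right)^2+2\rho y^2$. The function $\phi$
is convex on $[0,\rho^2]$, because the square of a non-negative convex
function is convex. We have $\phi(0)=1$. Using $1-\rho^2=\rho$ and
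$\kappa=1.329\ldots<4/3$, we get
$$\phi(\rho^2)=\rho^4\left((1+\kappa)^2+2\rho\right)
<0.146\left(\tfrac{49}{9}+1.24\right)<0.98.$$
Hence $\phi<1$ on $(0,\rho^2]$.
\end{proof}

\section{Deep NSG-compositions}\label{sectdeep}

Fix integers $m\geq 2$, $d\geq 3$, $1\leq p<m$ and $1\leq a\leq m$, with
$p=m-1$ if $d=3$. Let $X$ be the set of NSG-compositions
$x_1+\cdots+x_{m-1}$ whose last maximal part is $x_p=d$ and whose first
part equal to $1$ is $x_a$, where $a=m$ means that no part equals $1$.
Every deep NSG-composition lies in such a set.

\begin{prop}\label{propdeep}
The weight of $X$ is at most $4\theta^{dm}$, with $\theta$ as in
Lemma \ref{lemnum}.
\end{prop}

The proof occupies the rest of this section.

\subsection{Pivot-factorisation}

Let $I$ be the union of the \emph{left block} $\{1,\ldots,p-1\}$ and the
\emph{right block} $\{p+1,\ldots,m-1\}$. Define the \emph{level} $e(i)$
and the \emph{mirror image} $i^*$ of an index $i\in I$ by
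$$\begin{array}{lll}
e(i)=d,& i^*=p-i&\hbox{in the left block,}\\
e(i)=d-1,\quad& i^*=m+p-i\quad&\hbox{in the right block.}
\end{array}$$
The map $i\mapsto i^*$ reverses each block. All levels are at least $3$,
since the right block is empty if $d=3$. By (\ref{eqNSG}) and the
definition of $p$ and $a$, every element of $X$ satisfies, for $i\in I$,
\begin{align}
&x_i\leq e(i)\leq x_i+x_{i^*},\label{eqmirror}\\
&x_i\leq 2\quad\hbox{if $i>a$ and $x_{i-a}=1$}.\label{eqshift}
\end{align}

Call $i\in I$ \emph{linked} if $i-a$ lies in the same block as $i$ and
$i-a\neq i^*$. Its \emph{partner} is then $j=(i-a)^*=i^*+a$. We have
\begin{align}\label{eqlink}
i-a=j^*,\qquad j-a=i^*,\qquad j\notin\{i,i^*\}.
\end{align}
So $j$ is linked too, with partner $i$. The linked indices thus fall into
disjoint pairs $\{i,j\}$, which we call \emph{links}.

\subsection{Recording the parts equal to $1$}

A \emph{pattern} is a vector $b\in\{0,1\}^I$ such that $b_i=0$ for $i<a$
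and $b_ib_{i^*}=0$ for all $i$. Let $Y(b)$ be the set of all compositions
$x_1+\cdots+x_{m-1}$ with $x_p=d$ which satisfy (\ref{eqmirror}) and have
$x_i=1$ exactly when $b_i=1$. Since levels are at least $3$, every element
of $X$ lies in $Y(b)$ for some pattern $b$. For $i\in I$, put
$$\mu_i=\begin{cases}r_{e(i)}&\hbox{if }b_i+b_{i^*}=1,\\
s_{e(i)}&\hbox{if }b_i=b_{i^*}=0,\end{cases}
\qquad
k_i=\begin{cases}(1-b_i)\,b_{i-a}&\hbox{if $i$ is linked,}\\
0&\hbox{otherwise.}\end{cases}$$

We claim that
\begin{align}\label{eqY}
\mathrm{weight}(Y(b))\leq\rho^d\prod_{i\in I}\sqrt{\mu_i}.
\end{align}
Indeed, the pivot contributes $\rho^d$, and the conditions on different
sets $\{i,i^*\}$ are independent. Consider such a set, of level $e$. If
$i\neq i^*$ and one of the two parts is $1$, then the other is $e-1$ or
$e$, and the pair contributes $\rho(\rho^{e-1}+\rho^e)=r_e$. If
$i\neq i^*$ and neither part is $1$, the pair contributes $s_e$. If
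$i=i^*$, the contribution is $\sum_{e/2\leq u\leq e}\rho^u$, whose square
is at most $s_e$. This proves (\ref{eqY}).

Now let $\mathbf x\in X\cap Y(b)$. By (\ref{eqshift}), we have $x_i=2$ at
each of the $K=\sum_ik_i$ indices with $k_i=1$. Raising any subset of
these parts from $2$ to $3$ gives an element of $Y(b)$, from which
$\mathbf x$ and the subset can be recovered. The $2^K$ elements obtained
from $\mathbf x$ have total weight
$(1+\rho)^K\rho^{g(\mathbf x)}=\rho^{-K}\rho^{g(\mathbf x)}$. Hence
$$\mathrm{weight}(X\cap Y(b))\leq\rho^K\,\mathrm{weight}(Y(b)).$$
We combine this with (\ref{eqY}), insert the factor
$\prod_{i\in I}t^{(b_{i^*}-b_i)/2}=1$ and sum over all patterns. The
result is
\begin{align}\label{eqh}
\mathrm{weight}(X)\leq\rho^d\sum_b\prod_{i\in I}h_i,
\qquad\hbox{where }h_i=\rho^{k_i}\sqrt{\mu_i\,t^{\,b_{i^*}-b_i}}.
\end{align}

\subsection{Applying the Cauchy--Schwarz inequality}

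Choosing a pattern amounts to choosing $(b_i,b_{i^*})$ independently for
each pair $\{i,i^*\}$ with $i\neq i^*$, since $b_i=0$ is forced when
$i=i^*$. We regard each of these choices as one variable. Its values are
among $00$, $10$ and $01$, and at level $e$ the corresponding values of
$\mu_it^{\,b_{i^*}-b_i}$ are $s_e$, $r_e/t$ and $r_et$.

Group the product in (\ref{eqh}) into one factor $h_ih_j$ for each link
$\{i,j\}$ and one factor $h_i$ for each unlinked index $i$. The latter is
a function of $(b_i,b_{i^*})$. The former is a function of $(b_i,b_{i^*})$
and $(b_j,b_{j^*})$, because (\ref{eqlink}) gives
$$k_i=(1-b_i)\,b_{j^*},\qquad k_j=(1-b_j)\,b_{i^*}.$$
The variable of $\{i,i^*\}$ is thus an argument of exactly two factors,
those containing $h_i$ and $h_{i^*}$. They are distinct because $i^*$ is
never the partner of $i$. By Lemma \ref{lemCS}, the sum in (\ref{eqh}) is
at most the product of the norms of the factors.

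For an unlinked index $i$ of level $e$, we have
\begin{align}\label{equnlinked}
\|h_i\|^2\leq B_e,\qquad\hbox{and}\qquad
\|h_i\|^2\leq G_e\ \hbox{ if }i<a,
\end{align}
since the value $10$ is excluded when $i<a$.

For a link $\{i,j\}$ of level $e$, the following table lists $(h_ih_j)^2$.
Rows give $(b_i,b_{i^*})$, columns give $(b_j,b_{j^*})$, and $r=r_e$,
$s=s_e$.
$$\begin{array}{c|ccc}
&00&10&01\\
\hline
00&s^2&sr/t&\rho^2srt\\
10&sr/t&r^2/t^2&r^2\\
01&\rho^2srt&r^2&\rho^4r^2t^2
\end{array}$$
The nine entries add up to $(s+\kappa r)^2+2(1-\rho^2)r^2=L_e$. Omitting
rows or columns which no pattern realises can only decrease this sum, so
\begin{align}\label{eqlinked}
\|h_ih_j\|^2\leq L_e.
\end{align}

\subsection{Proof of Proposition \ref{propdeep}}

\begin{proof}
An unlinked index satisfies $i\leq a$, or $p<i\leq p+a$, or $i-a=i^*$.
Call it \emph{exceptional} if $i=a$, $i=p+a$ or $i-a=i^*$. The last
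equation has at most one solution in each block, so there are at most four
exceptional indices. By (\ref{equnlinked}) and Lemma \ref{lemnum}, their
norms have product at most $(\sqrt2)^4=4$.

Every other unlinked index is either \emph{good}, meaning that $i<a$, or
\emph{bad}, meaning that $\max(a,p)<i<p+a$. There are at most
$\min(a,p)-1$ bad indices, and they lie in the right block. The indices
$1,\ldots,\min(a,p)-1$ are good and lie in the left block. We can
therefore match the bad indices with distinct good indices of level $d$.

The non-exceptional indices are now partitioned into links, matched pairs
and single good indices. By (\ref{equnlinked}) and (\ref{eqlinked}), these
groups contribute to the product of norms at most
$$\sqrt{L_e},\qquad\sqrt{G_dB_{d-1}},\qquad\sqrt{G_e}$$
respectively, where $e\geq d-1$ is the level. (Matched pairs occur only if
$d\geq 4$.) By Lemma \ref{lemnum}, each group contributes at most
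$\theta^{2d}$, hence at most $\theta^d$ per index. Since $I$ has $m-2$
elements, at least $m-6$ indices are non-exceptional. Using
$\rho\leq\theta^6$, we obtain
$$\mathrm{weight}(X)\leq 4\rho^d\,\theta^{d(m-6)}\leq 4\theta^{dm}.$$
\end{proof}

\begin{rem}
The parameter $t$ cancels in the product (\ref{eqh}), but not in the
norms. Without it the argument would narrowly fail, since $t=1$ gives
$L_3=1.008\ldots$
\end{rem}

\section{Proof of Theorem \ref{thmmain}}\label{sectproof}

\begin{proof}
Let $D(q)$ be the generating series of NSG-compositions with maximum at
least $4$. Then $\tilde C+D$ enumerates the deep NSG-compositions.

Choose $\sigma$ with $1<\sigma<\min(\theta^{-1},\omega)$. A composition
with $m-1$ parts and maximum $d$ has genus at most $dm$, and there are at
most $m^2$ choices for $(p,a)$. Proposition \ref{propdeep} thus gives
$$\tilde C(\sigma\rho)+D(\sigma\rho)\leq
\sum_{m\geq 2}\sum_{d\geq 3}4m^2(\sigma\theta)^{dm}<\infty.$$
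Both series have non-negative coefficients, so both are holomorphic in the
disc $|q|<\sigma\rho$. As $\sigma\rho>\omega^{-1}$, this proves the
assertion on $\tilde C$.

By Propositions \ref{propKunz} and \ref{propmax3},
$$\sum_{g\geq 0}n(g)q^g=\frac{1+\tilde C(q)}{(1-\omega q)(1+\rho q)}+D(q).$$
The only singularity of the right side in this disc is a simple pole at
$q=\rho$. It is removed by subtracting $C/(1-\omega q)$, where
$$C=\frac{1+\tilde C(\rho)}{1+\rho^2}
=\frac{5+\sqrt5}{10}\left(1+\tilde C(\omega^{-1})\right).$$
Hence $\sum_g(n(g)-C\omega^g)q^g$ converges for $|q|<\sigma\rho$, and
$n(g)=C\omega^g+O(\lambda^g)$ for every $\lambda$ with
$\omega/\sigma<\lambda<\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bacher} R. Bacher, \emph{Generic numerical semigroups},
arXiv:2105.04200 (2021).

\bibitem{Bras} M. Bras-Amor\'os, \emph{Fibonacci-like behavior of the
number of numerical semigroups of a given genus}, Semigroup Forum
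\textbf{76} (2008), 379--384.

\bibitem{EF} S. Eliahou, J. Fromentin, \emph{Gapsets and numerical
semigroups}, J. Combin. Theory Ser. A \textbf{169} (2020), 105129.

\bibitem{Finner} H. Finner, \emph{A generalization of H\"older's inequality
and some probability inequalities}, Ann. Probab. \textbf{20} (1992),
1893--1901.

\bibitem{Kaplan} N. Kaplan, \emph{Counting numerical semigroups}, Amer.
Math. Monthly \textbf{124} (2017), 862--875.

\bibitem{Liu} M. Liu, \emph{Genus monotonicity for numerical semigroups},
arXiv:2611.38230 (2026).

\bibitem{Zhai} A. Zhai, \emph{Fibonacci-like growth of numerical semigroups
of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.

\bibitem{Zhao} Y. Zhao, \emph{Constructing numerical semigroups of a given
genus}, Semigroup Forum \textbf{80} (2010), 242--254.

\bibitem{ZhaoHom} Y. Zhao, \emph{The bipartite swapping trick on graph
homomorphisms}, SIAM J. Discrete Math. \textbf{25} (2011), 660--680.

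\bibitem{Zhu} D. G. Zhu, \emph{Sub-Fibonacci behavior in numerical
semigroup enumeration}, Combinatorial Theory \textbf{3} (2023),
arXiv:2202.05755.

\end{thebibliography}

\end{document}
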